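\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ltlt}{\ell_2/\ell_2}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\title{\textbf{A short proof of the low-risk lower bound\\
for $\ltlt$-foreach sparse recovery}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ltlt$-foreach sparse recovery system takes $m$ random linear
measurements $\Phi\vx$ of a signal $\vx\in\R^N$ and, except with probability
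$p$, returns an estimate satisfying
\[ \|\vx-A(\Phi\vx)\|_2\le C\|\vx-\vx_k\|_2 . \]
Gilbert, Ngo, Porat, Rudra and Strauss proved that such a system needs
$m=\Omega(\log(1/p))$ for $2^{-\Theta(N)}\le p<1$. We give a short proof of
the sharper inequality
\[ \lceil 16C^2m\rceil\ \ge\ \min\{N,\ \log_3(1/p)\}. \]
The proof uses the trace of a projection, the triangle inequality, and the
fact that doubling a ball in $\R^n$ multiplies its volume by $2^n$. A second
volume argument gives the term $k\log(N/k)$, which Gilbert et al.\ quote from
earlier work. Their full bound $\Omega(k\log(N/k)+\log(1/p))$ is thus proved
here from first principles.
\end{abstract}

\section{Introduction}

In sparse recovery, a signal $\vx\in\R^N$ is observed only through the product
$\Phi\vx$, where $\Phi$ is an $m\times N$ matrix. A decoder $A$ must then
approximate $\vx$ nearly as well as its best $k$-sparse approximation $\vx_k$
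does:
\begin{equation}\label{eq:guarantee}
 \|\vx-A(\Phi\vx)\|_2\le C\|\vx-\vx_k\|_2 .
\end{equation}
In the ``foreach'' model $\Phi$ is random, and \eqref{eq:guarantee} may fail
with probability $p$ on each fixed signal. We are interested in how large $m$
must be as a function of $p$.

For $p=0$, Cohen, Dahmen and DeVore~\cite{CDD} showed that $m=\Omega(N)$. For
$p<1/2$, Price and Woodruff~\cite{PW} showed that $m=\Omega(k\log(N/k))$.
Gilbert, Ngo, Porat, Rudra and Strauss~\cite[Theorem~3.4]{GNPRS} settled the
range in between. With $K=6+8C^2$, their theorem says that
\begin{equation}\label{eq:gnprs}
 m\ \ge\ \frac{1}{K\ln K}\,\ln\frac{\sqrt{2K}}{p}
 \qquad\text{whenever}\qquad \sqrt{2K}\,K^{-N/2}\le p<1 .
\end{equation}
Combining \eqref{eq:gnprs} with~\cite{PW}, they obtain their main lower bound
$m=\Omega(k\log(N/k)+\log(1/p))$.

\paragraph{Lower Bound Results.}
This paper contains three proofs, none of which invokes an earlier result on
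sparse recovery.
\begin{enumerate}
\item Section~\ref{sec:risk} is the main one. It proves \eqref{eq:gnprs} with
the same constants and range, for all $k\ge1$ and $C\ge1$, as a consequence of
a bound that is larger by a factor of order $\log C$ when $C$ is large.
\item Section~\ref{sec:sparsity} proves the term $k\log(N/k)$. It is not
needed for \eqref{eq:gnprs}, and only replaces the appeal to~\cite{PW}.
\item Section~\ref{sec:adversary} deduces in a few lines that
$\Omega(\min\{N,s\})$ measurements are needed against an adversary who knows
$s$ bits about the system. The bound proved in~\cite{GNPRS} is
$\Omega(\sqrt{s/b})$, for matrices with $b$-bit entries.
\end{enumerate}
The paper~\cite{GNPRS} also has upper bounds with sublinear decoding time.
Those are separate results and we do not reprove them. (Li, Nakos and
Woodruff~\cite{LNW} point out an omission in their running-time analysis.)

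\paragraph{Earlier Proofs.}
The proof in~\cite{GNPRS} draws the signal from the unit sphere and reflects a
small spherical cap in the row space of $\Phi$. It needs a perturbation
estimate for the projection onto the null space, valid on the whole cap, an
analysis of the decoder on a point and its mirror image, and a lower bound on
the measure of a cap. It passes to random matrices through a continuous
minimax theorem.

The simplest alternative we know is the Gaussian method of Li, Nakos and
Woodruff~\cite{LNW}, who prove low-risk lower bounds for heavy hitters and for
$\ltlt$ recovery. They compare Gaussian noise with Gaussian noise plus a
spike, which typically falls on a short column of $\Phi$. This requires
concentration of the norm of the noise, at a confidence level comparable to
$p$, and an estimate of how close to $1$ the total variation distance between
the two sketches can be. Their method also captures the dependence on
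$\varepsilon$ when $C=1+\varepsilon$, which neither \eqref{eq:gnprs} nor our
bound does.

The preliminary version of~\cite{GNPRS} announces an alternative lower bound
proof and an $\Omega(s)$ bound for bounded adversaries, and attributes each to
an anonymous reviewer. It does not contain these arguments. We have not seen
them, and so cannot compare them with ours.

\paragraph{Lower Bound Techniques.}
If $\Phi$ has few rows, then some basis vector $\ve_j$ has the same
measurements as a short vector $\vw$. By linearity, $\ve_j+\vu$ and $\vw+\vu$
have the same measurements for every $\vu$, and when $\vu$ is short no answer
is acceptable for both. So the decoder fails on at least the volume of one
small ball. The vector $\vw$ depends on $\Phi$, but the small ball around it
always lies in the ball of twice the radius around the origin. This doubling
costs a factor $2^n$ in dimension $n\approx16C^2m$, and that is the lower
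bound. The noise is bounded and the volume ratio is exact, so there is no tail
probability, cap measure or statistical distance to estimate.

Several ingredients are borrowed. Finding $\ve_j$ by a trace computation is
due to Cohen et al.~\cite{CDD}. Pairing signals by a measure-preserving map
that fixes the measurements, and using only the first $n$ coordinates, are
ideas from~\cite{GNPRS}; our map is a translation where theirs is a
reflection. Our hard distribution can be seen as a bounded analogue of the
spike-or-no-spike distribution of~\cite{LNW}. Do Ba, Indyk, Price and
Woodruff~\cite{DIPW} used uniform noise from a ball to hide a tiny shift that
depends on the matrix. Section~\ref{sec:sparsity} adapts the hard instance
of~\cite{PW}. In place of their mutual information bounds it counts volume in
the measurement space, as in Shannon's sphere-packing argument~\cite{Shannon}
and the deterministic bound of~\cite{DIPW}.

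\section{Preliminaries}

Throughout, $1\le k\le N$, $C\ge1$, and $\|\cdot\|$ is the Euclidean norm. For
$n\le N$ we identify $\R^n$ with the vectors of $\R^N$ supported on the first
$n$ coordinates, and we write $\Phi_n$ for the first $n$ columns of $\Phi$.

\paragraph{Sparse Recovery Basics.}
A \emph{pair} $(\Phi,A)$ consists of a real $m\times N$ matrix and a Borel map
$A:\R^m\to\R^N$. A signal is \emph{good} for the pair if it satisfies
\eqref{eq:guarantee}, and \emph{bad} otherwise. By the definition of $\vx_k$,
a good signal $\vx$ satisfies
\begin{equation}\label{eq:good}
 \|\vx-A(\Phi\vx)\|\le C\|\vx-\vh\|
 \qquad\text{for every $\vh$ with at most $k$ nonzero entries.}
\end{equation}

\begin{defn}
A \emph{$(k,C)$-system with failure probability $p$} is a random pair
$(\Phi,A)$ for which each fixed $\vx\in\R^N$ is bad with probability at most
$p$.
\end{defn}

Any coins of the decoder count as part of the randomness of the pair. As
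usual, the output is assumed jointly measurable in the signal and the
randomness. Exchanging the order of expectations gives the \emph{averaging
principle}: for any distribution on signals, there is a fixed pair whose bad
signals have probability at most $p$.

The next lemma rules out degenerate cases. Section~\ref{sec:risk} uses it only
to exclude $m=0$.

\begin{lemma}\label{lem:trivial}
If $p<1$, then $m\ge k$.
\end{lemma}
\begin{proof}
Suppose $m<k$, fix a pair, and take a nonzero $\vv\in\R^k$ with
$\Phi\vv=\mathbf 0$. Good signals in $\R^k$ are recovered exactly, so each
line in $\R^k$ parallel to $\vv$ contains at most one of them. Hence almost
every point of $[0,1]^k$ is bad, and averaging gives $p\ge1$.
\end{proof}

\paragraph{Bounded Adversary Model.}
Following~\cite{GHRSW,GNPRS}, an \emph{$s$-bit adversary} sees the random
choices that determine $(\Phi,A)$, records $s$ bits, and then chooses the
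signal using those bits alone.

\section{Lower bounds}

\subsection{Lower bound in terms of the failure probability}\label{sec:risk}

We first exhibit one set on which every pair fails noticeably often.

\begin{lemma}\label{lem:main}
Let $m\ge1$ and suppose that $n=\lceil16C^2m\rceil\le N$. Let $B\subset\R^n$
be the open ball of radius $r=1/(4C)$ about the origin, and let
\[ X=2B\ \cup\ (\ve_1+B)\ \cup\ \dots\ \cup\ (\ve_n+B). \]
For every pair $(\Phi,A)$, the bad signals occupy at least a $3^{-n}$ fraction
of the volume of $X$.
\end{lemma}
\begin{proof}
Let $Q$ be the orthogonal projection of $\R^n$ onto the row space of $\Phi_n$.
Since $\sum_{j=1}^n\|Q\ve_j\|^2=\operatorname{trace}Q\le m\le nr^2$, there is
a $j$ for which $\vw=Q\ve_j$ has $\|\vw\|\le r$. Note that $\Phi\vw=\Phi\ve_j$
and $\|\ve_j-\vw\|\ge1-r\ge3/4$.

For each $\vu\in B$, the decoder gives the same answer on $\ve_j+\vu$ and on
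$\vw+\vu$. If both signals were good, then the triangle inequality and
\eqref{eq:good}, with $\vh=\ve_j$ and $\vh=\mathbf 0$ respectively, would give
\[ \tfrac34\ \le\ \|\ve_j-\vw\|\ \le\ C\|\vu\|+C\|\vw+\vu\|\ <\ 3Cr\ =\ \tfrac34 . \]
So at least one of them is bad. The balls $\ve_j+B$ and $\vw+B\subseteq2B$ lie
in $X$, and they are disjoint because $2r<3/4$. Hence the bad signals in $X$
have volume at least $\vol(B)$, while
$\vol(X)\le(2^n+n)\vol(B)\le3^n\vol(B)$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $(k,C)$-system with failure probability $0\le p<1$ satisfies
\[ \lceil16C^2m\rceil\ \ge\ \min\{N,\ \log_3(1/p)\}, \]
where $\log_3(1/0)=\infty$. In particular, \eqref{eq:gnprs} holds.
\end{theorem}
\begin{proof}
We have $m\ge1$ by Lemma~\ref{lem:trivial}. Let $n=\lceil16C^2m\rceil$. Either
$n>N$, or Lemma~\ref{lem:main} and averaging over a uniform point of $X$ give
$p\ge3^{-n}$. This proves the inequality.

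To compare constants, put $T=2\log_K(\sqrt{2K}/p)$. The hypothesis of
\eqref{eq:gnprs} says $T\le N$, and its conclusion says $T\le2Km$. Since
$K\ge9$, we also have $T\le2+\log_3(1/p)$. Therefore
\[ T\ \le\ 2+\min\{N,\log_3(1/p)\}\ \le\ 3+16C^2m\ \le\ 2Km . \qedhere \]
\end{proof}

\subsection{Lower bound in terms of the sparsity}\label{sec:sparsity}

The proof of \eqref{eq:gnprs} is now complete. We turn to the term
that~\cite{GNPRS} takes from~\cite{PW}.

\begin{theorem}\label{thm:sparsity}
Every $(k,C)$-system with failure probability $p<1$ satisfies
\[ m\ \ge\ \frac{k\ln(eN/k)}{4\Lambda},
   \qquad\text{where}\quad \Lambda=\ln\frac{100C^2}{1-p}. \]
\end{theorem}
\begin{proof}
Let $q=\lfloor N/k\rfloor$ and $n=kq$. We have
$\ln(eN/k)\le\ln(q/2)+\ln(4e)$, and $k\ln(4e)\le m\Lambda$ by
Lemma~\ref{lem:trivial}. It therefore suffices to show that
$k\ln(q/2)\le3m\Lambda$. This is clear if $m\ge n$, so assume $1\le m<n$.

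Split the first $n$ coordinates into $k$ blocks of length $q$. Let $H$ be the
set of the $(2q)^k$ vectors in $\R^n$ that have exactly one nonzero entry,
equal to $\pm4C/\sqrt k$, in each block. Let $\vx=\vh+\vu$, where $\vh$ is
uniform in $H$ and $\vu$ is independent and uniform in the unit ball of
$\R^n$. By averaging, fix a pair for which $\vx$ is good with probability at
least $1-p$. Let $Q$ be the orthogonal projection onto an $m$-dimensional
subspace $W\subset\R^n$ that contains the rows of $\Phi_n$, so that
$\Phi\vx=\Phi Q\vx$. Let $D\subset W$ be the ball of radius $\sqrt{m/n}$ about
the origin. We make three observations.

\emph{(i) The projected signal usually lies in a bounded multiple of $D$.}
By symmetry, $\E[\vx\vx^T]$ is a multiple of the identity on $\R^n$, so
$\E\|Q\vx\|^2=(m/n)\,\E\|\vx\|^2\le17C^2m/n$. With
$\lambda=\sqrt{34C^2/(1-p)}$, Markov's inequality gives
$\Pr[Q\vx\notin\lambda D]\le(1-p)/2$.

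\emph{(ii) The density $f$ of $Q\vu$ on $W$ is at most $e^{m/2}/\vol(D)$.}
Let $U$ be the unit ball of $W^\perp\subset\R^n$. Each slice of the unit ball
of $\R^n$ parallel to $W^\perp$ has $(n-m)$-dimensional volume at most
$\vol(U)$. The whole ball contains $D\times\sqrt{1-m/n}\;U$, whose volume is
\[ \Bigl(1+\frac{m}{n-m}\Bigr)^{-(n-m)/2}\vol(D)\vol(U)
   \ \ge\ e^{-m/2}\vol(D)\vol(U). \]
The density is the ratio of the volume of a slice to that of the ball.

\emph{(iii) Each answer is close to few members of $H$.}
For $\vy\in W$, let $H_{\vy}$ be the set of members of $H$ within distance
$2C$ of $A(\Phi\vy)$. If $\vx$ is good, then \eqref{eq:good} gives
$\|\vh-A(\Phi\vx)\|\le(1+C)\|\vu\|\le2C$, so $\vh\in H_{Q\vx}$. Two members of
$H_{\vy}$ have squared distance at most $16C^2$, and each block in which they
differ contributes at least $32C^2/k$. So they differ in at most $k/2$ blocks,
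and $|H_{\vy}|\le2^k(2q)^{k/2}=(2/q)^{k/2}|H|$.

Together, these give
\[ \frac{1-p}{2}
   \ \le\ \Pr[\,Q\vx\in\lambda D,\ \vh\in H_{Q\vx}\,]
   \ =\ \int_{\lambda D}\frac1{|H|}\sum_{\vh'\in H_{\vy}}f(\vy-Q\vh')\,d\vy
   \ \le\ (2/q)^{k/2}\,(e\lambda^2)^{m/2}. \]
Both $e\lambda^2$ and $2/(1-p)$ are at most $e^\Lambda$. Taking logarithms
yields $k\ln(q/2)\le(m+2)\Lambda\le3m\Lambda$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sparsity} together give the full bound.

\begin{cor}
Fix $C\ge1$ and $p_0<1$. Every $(k,C)$-system with failure probability
$p\le p_0$ has
\[ m=\Omega\bigl(k\log(eN/k)+\min\{N,\log(1/p)\}\bigr). \]
\end{cor}

\begin{remark}
The first term requires $p$ to be bounded away from $1$, as it is
in~\cite{PW}. Indeed, measuring $k$ randomly chosen coordinates and returning
them succeeds with probability at least $1/\binom Nk$.
Theorem~\ref{thm:main} has no such restriction.
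\end{remark}

\subsection{Lower bound against bounded adversaries}\label{sec:adversary}

Lemma~\ref{lem:main} holds for every pair, so a fixed list of about $3^n$
signals usually contains a bad one. An adversary only has to remember which.

\begin{theorem}
Let $m\ge1$. If a random pair satisfies \eqref{eq:guarantee} with probability
at least $1/2$ against every $s$-bit adversary, then
$\lceil16C^2m\rceil\ge\min\{N,\ s\log_32\}$.
\end{theorem}
\begin{proof}
Suppose that $n=\lceil16C^2m\rceil\le N$ and $3^n\le2^s$. Draw a list of $2^s$
independent uniform points of $X$. By Lemma~\ref{lem:main}, for each fixed
pair they are all good with probability at most $(1-3^{-n})^{2^s}\le1/e$.
Exchanging the order of expectations, some fixed list contains a bad signal
for the random pair with probability at least $1-1/e>1/2$. The adversary
records the position of a bad signal in this list, if there is one, and
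outputs that signal. This contradicts the hypothesis.
\end{proof}

\end{document}
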